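# A short proof of Abe's categorification theorem for Soergel bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe extended Soergel's categorification theorem to representations that need not be faithful, and identified the resulting category with the diagrammatic category of Elias and Williamson. We derive both results, under Abe's hypotheses, from three short lemmas. The main one turns a suitable basis of a bimodule $M$ into one of $M\otimes_R B_s$ by a unitriangular substitution.

## 1. Introduction

### 1.1. Setting

Let $(W,S)$ be a Coxeter system with $S$ finite, identity $e$, length function $\ell$ and Bruhat order $\le$. Let $\mathbb K$ be a noetherian integral domain, and let $V$ be a free $\mathbb K$-module of finite rank with a $W$-action. For each $s\in S$ we are given $0\ne\alpha_s\in V$ and a surjective linear form $\alpha_s^\vee\colon V\to\mathbb K$ with
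$$\alpha_s^\vee(\alpha_s)=2,\qquad s(\lambda)=\lambda-\alpha_s^\vee(\lambda)\alpha_s .$$
Put $R=\operatorname{Sym}V$, with $\deg V=2$, and $Q=\operatorname{Frac}R$. Shifts are given by $M(n)^i=M^{i+n}$, and graded ranks by $\operatorname{grk}R(n)=v^n$.

An **object** is a graded $R$-bimodule $M$, finitely generated and projective on the left, together with a decomposition of $Q$-vector spaces
$$Q\otimes_RM=\bigoplus_{w\in W}M_Q^w,\qquad mf=w(f)m\quad(m\in M_Q^w,\ f\in R).$$
Its *support* is $\{w: M_Q^w\neq0\}$. Its *stalk* $M^w$ is the image of the projection $M\to M_Q^w$, $m\mapsto m_w$.

A **map** is a homogeneous bimodule homomorphism respecting the decompositions. Maps span a graded left $R$-module $\operatorname{Hom}^\bullet(M,N)$. A **morphism** is a map of degree zero. We write $MN=M\otimes_RN$, with $(MN)_Q^w=\bigoplus_{xy=w}M_Q^x\otimes_QN_Q^y$.

Let $R_w$ be $R$ with its right action twisted by $w$, supported at $w$. The bimodule $B_s=R\otimes_{R^s}R(1)$ is an object with support $\{e,s\}$ (see §2). For a word $\underline x=(s_1,\dots,s_l)$ put $B_{\underline x}=B_{s_1}\cdots B_{s_l}$, and let $u$ denote its element $1\otimes\dots\otimes1$. Abe's category $\mathcal S$ consists of the direct summands of finite direct sums of shifts of the $B_{\underline x}$. His standing hypothesis [A1, Assumption 3.2] is the following.

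> **(B)** If $s\neq t$ and $st$ has finite order $m_{st}$, there is a morphism $B_{(s,t,\dots)}\to B_{(t,s,\dots)}$ with $u\mapsto u$, where both words have length $m_{st}$.

Let $\mathcal H$ be the Hecke algebra over $\mathbb Z[v^{\pm1}]$, with standard basis $(H_w)$. Put $\underline H_s=H_s+v$ and $\underline H_{\underline x}=\underline H_{s_1}\cdots\underline H_{s_l}$. Then
$$H_w\underline H_s=\begin{cases}H_{ws}+vH_w& (ws>w),\\ H_{ws}+v^{-1}H_w& (ws<w).\end{cases}\tag{1}$$
The bar involution is the ring automorphism that inverts $v$ and fixes every $\underline H_s$. The split Grothendieck ring $[\mathcal S]$ is a $\mathbb Z[v^{\pm1}]$-algebra via $v[X]=[X(1)]$.

### 1.2. The theorems

**Theorem A.** *Assume (B), and let $\mathbb K$ be complete local, for example a field.*

1. *For each $w\in W$ there is an indecomposable $B(w)\in\mathcal S$, unique up to isomorphism, with support in $\{y\le w\}$ and $B(w)^w\cong R_w(\ell(w))$.*
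2. *Every object of $\mathcal S$ is a direct sum of objects $B(w)(n)$, with unique multiplicities.*
3. *For every reduced word $\underline w$ of $w$, the object $B_{\underline w}$ is the direct sum of $B(w)$ and objects $B(y)(n)$ with $y<w$.*
4. *There is an algebra isomorphism $\operatorname{ch}\colon[\mathcal S]\to\mathcal H$ with $[B_s]\mapsto\underline H_s$.*

Now let $\mathcal D$ be the Elias–Williamson category. Its objects are words. Its graded Hom spaces are generated by polynomials, dots, trivalent vertices and $2m_{st}$-valent vertices, and its cups and caps satisfy the zigzag identities. When discussing $\mathcal D$ we impose the assumptions of Elias and Williamson on $V$, as Abe does [A1, §5.3]. We use two of their results.

- **(D1)** [EW1, Definition 5.13, Claim 5.14] There is a graded $R$-linear monoidal functor $F$ from $\mathcal D$ to $R$-bimodules with $F(\underline x)=B_{\underline x}$. It sends the dots and trivalent vertices to the maps $\eta,\epsilon,\Delta,\mu$ of §2.
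- **(D2)** [EW1, Theorem 6.12] The left $R$-module $\operatorname{Hom}_{\mathcal D}(\varnothing,\underline x)$ is generated by $n(\underline x)$ elements, where $n(\underline x)$ is the number of subexpressions of $\underline x$ with product $e$.

For later corrections and improvements to the assumptions on $V$, see [EW2, §5], [A2] and [H]. For the relation in type $H_3$, see [N] and [Sa]. Our argument applies whenever (D1) and (D2) hold.

**Theorem B.** *Assume, as in [A1, §5.3], that $F$ sends the $2m_{st}$-valent vertices to morphisms as in (B). Then $F$ induces a monoidal equivalence from the graded additive Karoubi envelope of $\mathcal D$ to $\mathcal S$.*

A representation over a field is *reflection faithful* if it is faithful and only reflections have a fixed space of codimension one.

**Proposition C.** *If $\mathbb K$ is a field and $V$ is reflection faithful for every finite subgroup $\langle s,t\rangle$ with $s,t\in S$, then (B) holds.*

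In this case the assumption of Theorem B is also automatic. Indeed, $F$ sends each $2m_{st}$-valent vertex to a degree-zero homomorphism normalized by $u\mapsto u$, and this respects the decompositions by observation (P) in §2. So these three statements contain Abe's main theorem [A1, Theorem 1.1], together with its extension to rings in the body of that paper.

### 1.3. Previous work, and what is new

Soergel [So] proved the categorification theorem for reflection faithful representations, using extensions between standard bimodules and localization to rank one. Fiebig [F] interpreted Soergel bimodules as projective objects on a moment graph. Libedinsky [L] constructed the light leaves and used Soergel's Hom formula to show that they form a basis. Elias and Williamson [EW1] proved the categorification theorem for $\mathcal D$.

Theorems A and B and Proposition C are due to Abe [A1]. His is the simplest earlier proof I know in this generality, and recent work such as [P2, Sa] relies on it. It has five stages:

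1. Construct a duality and prove that it commutes with tensoring by $B_s$.
2. Order the subexpressions, and prove that light leaves are triangular against a family of test vectors.
3. Deduce bases of the stalks and a lifting property.
4. Dualize, count graded dimensions and reduce to residue fields, to obtain bases for the support filtration and a second lifting property.
5. For Theorem B, prove the Hom formula and the double leaves theorem for bimodules.

We replace these five stages by Lemmas 1–3. There are two new steps.

- It is known that upside-down light leaves, evaluated at $u$, give a basis of $B_{\underline x}$; see [A1, Theorem 3.17], [P1, Appendix] and [P2, §3]. In [A1] this is the outcome of stages 1–4. Lemma 2 obtains such a basis directly from $R=R^s\oplus R^s\delta$.
- We run this induction for any object with such a basis. In particular it applies to the terms of the support filtration. Adjunction then gives a single lifting lemma, which classifies the indecomposables.

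The recursion in Lemma 2 is Libedinsky's, turned upside down. Proving a lifting property by adjunction is the familiar translation functor argument, as in [F]. The proof of Proposition C shortens Soergel's dihedral argument as presented in [A1, §3.2].

No result of [A1] is used. Theorem A and Proposition C need only textbook facts on Coxeter groups, Hecke algebras and modules over complete local rings. Theorem B also needs (D1) and (D2), which are part of what Abe imports from [EW1].

## 2. Preliminaries

We use the following observation to recognize maps.

> **(P)** If the supports of $M$ and $N$ lie in a subgroup acting faithfully on $V$, then every homogeneous bimodule homomorphism $M\to N$ is a map.

Indeed, for $w$ in that subgroup, the $w$-component is exactly the solution space of the equations $mf=w(f)m$, $f\in R$.

Fix $s\in S$ and any $\delta\in V$ with $\alpha_s^\vee(\delta)=1$. The operator $\partial f=(f-s(f))/\alpha_s$ is $R^s$-linear, takes values in $R^s$, and has kernel $R^s$. Also $\partial\delta=1$ and $\partial(s\delta)=-1$. Writing $f=(f-\delta\,\partial f)+\delta\,\partial f$ gives
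$$R=R^s\oplus R^s\delta .$$
So for any object $M$, ignoring the shift, we have a decomposition of left modules
$$MB_s=M\otimes_{R^s}R=(M\otimes1)\oplus(M\otimes\delta).\tag{2}$$

The homomorphism $B_s\to R_e(1)\oplus R_s(1)$, $f\otimes g\mapsto(fg,fs(g))$, becomes bijective after tensoring with $Q$ on either side, because $s\delta\ne\delta$. This defines the decomposition of $B_s$. Tensor products of these homomorphisms give graded embeddings
$$B_{\underline x}\hookrightarrow\bigoplus_{a\in\{0,1\}^l}R_{s_1^{a_1}\cdots s_l^{a_l}}(l),\qquad u\mapsto(1,\dots,1),\tag{3}$$
which are again bijective over $Q$ on either side. It therefore makes no difference that Abe localizes on the right. By (3), stalks of objects of $\mathcal S$ are graded. For a reduced word $\underline w$, (3) and the subword property give
$$\operatorname{supp}B_{\underline w}=\{y\le w\},\qquad (B_{\underline w})^w\cong R_w(\ell(w)).\tag{4}$$

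Consider the standard homomorphisms
$$\begin{aligned}
\eta&\colon R\to B_s, & 1&\mapsto1\otimes\delta-s(\delta)\otimes1,\\
\epsilon&\colon B_s\to R, & f\otimes g&\mapsto fg,\\
\Delta&\colon B_s\to B_sB_s, & f\otimes g&\mapsto f\otimes1\otimes g,\\
\mu&\colon B_sB_s\to B_s, & f\otimes g\otimes h&\mapsto f\,\partial(g)\otimes h,
\end{aligned}$$
of degrees $1,1,-1,-1$. The element $\eta(1)$ commutes with $\delta$ because $\delta+s\delta$ and $\delta\,s(\delta)$ are invariant. Hence it commutes with $R$, and $\eta$ is well defined. All four are maps by (P).

The cup $\Delta\eta$ and the cap $\epsilon\mu$ satisfy the zigzag identities. Indeed, the two zigzags send the generator $1\otimes1$ to
$$\partial(1)\otimes\delta-\partial(s\delta)\otimes1\qquad\text{and}\qquad1\otimes\partial(\delta)-s(\delta)\otimes\partial(1),$$
and both equal $1\otimes1$. So there is an isomorphism of graded left $R$-modules, natural in $X$ and $M$,
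$$\operatorname{Hom}^\bullet(XB_s,M)\cong\operatorname{Hom}^\bullet(X,MB_s).\tag{5}$$

## 3. Frames

In this section we assume (B).

**Definition.** A *frame* of an object $M$ is a finite family of maps $\phi_i\colon B_{\underline w_i}\to M$, where $\underline w_i$ is a reduced word for an element $w_i$, such that:

- **(F1)** the elements $\phi_i(u)$ form a basis of the left $R$-module $M$;
- **(F2)** each $w\in W$ occurs exactly $\dim_QM_Q^w$ times among the $w_i$.

We call $w_i$ the *label* of $\phi_i$, and $\sum_iv^{\deg\phi_i}H_{w_i}$ the *weight* of the frame.

Any two reduced words for an element are connected by braid moves. By (B), there is a morphism with $u\mapsto u$ between the corresponding bimodules. So **we may change the reduced words in a frame at will**, by precomposing with such morphisms. This is the only use of (B).

For $I\subset W$ put $M_I=M\cap\bigoplus_{w\in I}M_Q^w$. Call $I$ *closed* if $y\le w\in I$ implies $y\in I$.

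**Lemma 1 (restriction).** *Let $(\phi_i)$ be a frame of $M$, and let $I$ be closed. Then the $\phi_i$ with label in $I$ form a frame of $M_I$. In particular, those with label $e$ form a basis of $\operatorname{Hom}^\bullet(R,M)$.*

*Proof.* By (4), these $\phi_i$ take values in $M_I$. The corresponding $\phi_i(u)$ are linearly independent, so by (F2) they form a $Q$-basis of $\bigoplus_{w\in I}M_Q^w$. Hence an element $\sum_if_i\phi_i(u)$ of $M$ lies in $M_I$ exactly when $f_i=0$ for all $w_i\notin I$. Thus $M_I$ is graded free and has the stated frame. Finally, evaluation at $1$ identifies $\operatorname{Hom}^\bullet(R,M)$ with $M_{\{e\}}$. ∎

**Lemma 2 (translation).** *Let $(\phi_i)$ be a frame of $M$ of weight $h$. Then $MB_s$ has a frame of weight $h\underline H_s$, each member of which factors through some $\phi_i\otimes\mathrm{id}_{B_s}$.*

*Proof.* Let $\phi\colon B_{\underline w}\to M$ be a member of the frame, of degree $d$. Let $y$ be the shorter of $w$ and $ws$. We define $\phi'\colon B_{\underline y}B_s\to MB_s$ as follows.

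- If $w=y$, take $\underline y=\underline w$ and $\phi'=\phi\otimes\mathrm{id}$. Put $\theta=\phi$.
- If $w=ys$, arrange that $\underline w=(\underline y,s)$ and take $\phi'=(\phi\otimes\mathrm{id})(\mathrm{id}\otimes\Delta)$. Put $\theta(b)=\phi(b\otimes1)$ for $b\in B_{\underline y}$.

In both cases, in the notation of (2),
$$\phi'(b\otimes f)=\theta(b)\otimes f,\qquad\theta(u)=\phi(u).$$
Put $\phi''=\phi'\circ(\mathrm{id}\otimes\eta)\colon B_{\underline y}\to MB_s$. Then
$$\phi'(u)=\phi(u)\otimes1,\qquad\phi''(u)=\phi(u)\otimes\delta-\theta\big(u\,s(\delta)\big)\otimes1 .$$
As $\phi$ runs through the frame, the $\phi'(u)$ form a basis of $M\otimes1$. By (2), the $\phi''(u)$ form a basis of $MB_s/(M\otimes1)$. This proves (F1).

Each label $w$ has been replaced by the two labels $w$ and $ws$. Since $\dim(MB_s)_Q^w=\dim M_Q^w+\dim M_Q^{ws}$, (F2) holds.

The maps $\phi',\phi''$ have labels $ys,y$. Their degrees are $d,d+1$ in the first case and $d-1,d$ in the second. By (1), they contribute $v^dH_w\underline H_s$ to the weight. ∎

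Starting from the frame $\{\mathrm{id}\}$ of $R$, we obtain **a frame of every $B_{\underline x}$, of weight $\underline H_{\underline x}$**. For example, $B_s$ gets the frame $\{\mathrm{id},\eta\}$, and $B_sB_s$ gets $\{\Delta,\ \Delta\eta,\ \eta\otimes\mathrm{id},\ \eta\otimes\eta\}$.

**Lemma 3 (lifting).** *Let $(\phi_i)$ be a frame of $M$, and let $X\in\mathcal S$. Every map $\psi\colon X\to M$ can be written as $\sum_i\phi_i\psi_i$, with maps $\psi_i\colon X\to B_{\underline w_i}$ of degree $\deg\psi-\deg\phi_i$.*

*Proof.* The degree condition can be arranged by taking homogeneous components. The assertion passes to shifts, sums and summands of $X$, so let $X=B_{\underline x}$. We induct on the length of $\underline x$, for all framed $M$ at once. The case $X=R$ follows from Lemma 1.

If $X=X'B_s$, then $\psi$ corresponds under (5) to a map $X'\to MB_s$. By induction and Lemma 2, that map is a sum of maps factoring through the $\phi_i\otimes\mathrm{id}$. By naturality of (5), $\psi$ is a sum of maps factoring through the $\phi_i$. ∎

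## 4. Proof of Theorem A

Idempotents split in $\mathcal S$, and its endomorphism rings are finite algebras over the complete noetherian local ring $\mathbb K$. So $\mathcal S$ is Krull–Schmidt, and its indecomposable objects have local endomorphism rings.

**Claim.** *If $X\in\mathcal S$ is indecomposable, then its support has a greatest element $w$. For every reduced word $\underline w$ of $w$, the object $X$ is a summand of a shift of $B_{\underline w}$.*

Write $X$ as a summand of $M=B_{\underline x}(n)$, with projection $p\colon M\to X$, and take a frame $(\phi_i)$ of $M$. Let $I$ be the smallest closed set containing $\operatorname{supp}X$. Then $X\subset M_I$. Lemmas 1 and 3, applied to this inclusion, give
$$\mathrm{id}_X=\sum_{w_i\in I}p\,\phi_i\psi_i ,$$
with all terms of degree zero. Since $\operatorname{End}(X)$ is local, some term is invertible. So $X$ is a summand of a shift of some $B_{\underline w_i}$ with $w_i\in I$.

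By (4), $w_i$ is then the greatest element of $I$, and hence of $\operatorname{supp}X$. In particular it depends only on $X$. Since the reduced words in the frame can be prescribed, the claim follows.

**Parts 1–3.** Fix a reduced word $\underline w$ and decompose $B_{\underline w}$ into indecomposables. By (4), exactly one summand has $w$ in its support, and its stalk there is $R_w(\ell(w))$. Call it $B(w)$.

By the claim and Krull–Schmidt, every indecomposable $X$ is isomorphic to some $B(w)(n)$. The support of $X$ determines $w$, and the stalk $X^w$ determines $n$. This proves parts 1 and 2. For any reduced word of $w$, the summand with $w$ in its support satisfies the conditions of part 1, and the other summands are supported in $\{y<w\}$. This proves part 3.

**Part 4.** If $M$ has a frame, Lemma 1 shows that $M_{\le w}/M_{<w}$ is free on the $\phi_i(u)$ with $w_i=w$. These elements have degree $\deg\phi_i-\ell(w)$. As $\mathbb K$ is local, graded summands of graded free $R$-modules of finite rank are graded free. So for $X\in\mathcal S$ we may define
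$$\operatorname{ch}X=\sum_wv^{-\ell(w)}\operatorname{grk}(X_{\le w}/X_{<w})\,\overline{H_w}.$$
This is $\mathbb Z[v^{\pm1}]$-linear on $[\mathcal S]$. On a framed object it is the bar of the weight. Hence $\operatorname{ch}B_{\underline x}=\underline H_{\underline x}$.

Choose one reduced word $\underline w$ for each $w$. By parts 2 and 3, the $[B_{\underline w}]$ form a basis of $[\mathcal S]$. By (1), their images $\underline H_{\underline w}$ are unitriangular with respect to the $H_w$, so they form a basis of $\mathcal H$. Thus $\operatorname{ch}$ is bijective. It is multiplicative on the spanning set $\{[B_{\underline x}]\}$, so it is an algebra isomorphism. ∎

## 5. Proof of Theorem B

The functor $F$ sends every generator to a map, so it induces
$$F\colon\operatorname{Hom}_{\mathcal D}(\underline y,\underline x)\to\operatorname{Hom}^\bullet(B_{\underline y},B_{\underline x}).$$
It suffices to show that this is bijective. Since $F$ preserves cups and caps, it intertwines (5) with the corresponding adjunction in $\mathcal D$. We may therefore assume $\underline y=\varnothing$.

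Use the images of the $2m_{st}$-valent vertices as the morphisms in (B). The frame of $B_{\underline x}$ given by Lemma 2 is built from these, $\eta$, $\Delta$ and identities, by composition and tensor product. So it lies in the image of $F$.

The members with label $e$ form a basis of $\operatorname{Hom}^\bullet(R,B_{\underline x})$ by Lemma 1. There are $n(\underline x)$ of them, by (F2) and (3). Thus $F$ maps $\operatorname{Hom}_{\mathcal D}(\varnothing,\underline x)$ onto a free module of rank $n(\underline x)$. By (D2), the source has $n(\underline x)$ generators. Their images generate a free module of that rank, so they are linearly independent. Hence $F$ is also injective. ∎

## 6. Proof of Proposition C

We work over any $\mathbb K$ and use only the following condition. It is required for each ordered pair $s\neq t$ such that $W'=\langle s,t\rangle$ is finite.

> $(*)$ For every reflection $r\ne s$ of $W'$ there is $\delta\in V$ with $r\delta=\delta$ and $\alpha_s^\vee(\delta)=1$.

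Reflection faithfulness implies $(*)$, since otherwise the nontrivial rotation $sr$ would fix the hyperplane $V^r$ pointwise. The condition over rings in [A1, Lemma 3.3] also implies $(*)$.

Under $(*)$, the group $W'$ acts faithfully: reflections act nontrivially, and $sr(\delta)\ne\delta$. By (P), we therefore only need a graded bimodule homomorphism with $u\mapsto u$.

For $a\in R\otimes_{\mathbb K}R$ and $y\in W'$, let $a(y)\in R$ be the image of $a$ under $f\otimes g\mapsto f\,y(g)$. For $x\in W'$ put
$$Z_x=(R\otimes_{\mathbb K}R)\big/\{a: a(y)=0\text{ for all }y\le x\}.$$
We claim that if $xs>x$, there is a graded bimodule homomorphism
$$Z_x\otimes_{R^s}R\to Z_{xs},\qquad1\otimes1\mapsto1.\tag{6}$$
This is clear for $x=e$. Otherwise, let $x'$ be obtained by deleting the first letter of the reduced word of $x$. Then $r=x^{-1}x'$ is a reflection different from $s$. Every $y\le x$ other than $x$ and $x'$ satisfies $ys\le x$, because either $\ell(y)\le\ell(x)-2$ or $y$ ends in $s$.

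Choose $\delta$ as in $(*)$ and put $z=1\otimes\delta-x(\delta)\otimes1$. Then
$$z(x)=z(x')=0,\qquad z(y)-z(ys)=y(\alpha_s)\neq0 .$$
Every element of $R\otimes_{\mathbb K} R$ is uniquely $a+bz$ with $a,b\in R\otimes_{\mathbb K} R^s$. Note that $a(ys)=a(y)$ and $b(ys)=b(y)$.

Suppose that $a+bz$ vanishes at all $y\le x$. Then $a(x)=a(x')=0$. For any other $y\le x$, subtracting the values at $y$ and $ys$ gives $b(y)=0$, and hence $a(y)=0$. Every $y\le xs$ satisfies $y\le x$ or $ys\le x$, so $a$ vanishes at all $y\le xs$. Thus $a+bz\mapsto a$ induces an $(R,R^s)$-bimodule homomorphism $Z_x\to Z_{xs}$, which extends to (6).

Let $w_0$ be the longest element of $W'$. Applying (6) alternately for $s$ and $t$ gives $B_{(s,t,\dots)}\to Z_{w_0}(m_{st})$ with $u\mapsto1$. An element $a\in R\otimes_{\mathbb K}R$ acts on the $y$-component of $B_{(t,s,\dots)}$ as multiplication by $a(y)$. So $a\mapsto a\cdot u$ defines $Z_{w_0}(m_{st})\to B_{(t,s,\dots)}$. The composite is the required morphism. ∎

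This completes the proof of the main theorem.

## 7. Complements

Abe's Theorems 4.1, 4.3 and 4.6 contain three further statements. They are not needed above, but they also have short proofs. We keep the hypotheses of Theorem A.

**Hom formula.** *Let $\langle\,,\rangle$ be the $\mathbb Z[v^{\pm1}]$-bilinear form on $\mathcal H$ for which the $H_w$ are orthonormal. For $X,Y\in\mathcal S$, the module $\operatorname{Hom}^\bullet(X,Y)$ is graded free of graded rank $\overline{\langle\operatorname{ch}X,\overline{\operatorname{ch}Y}\rangle}$.*

*Proof.* Freeness passes to summands. Both sides of the formula are additive and behave in the same way under shifts. So we may take $X=B_{\underline x}$ and $Y=B_{\underline y}$. By (1), right multiplication by $\underline H_s$ is self-adjoint for the form. Hence (5) reduces us to $X=R$. That case follows from Lemma 1 and the definition of $\operatorname{ch}$. ∎

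**Stalk formula.** *For $X\in\mathcal S$, the stalks are graded free and $\operatorname{ch}X=\sum_wv^{-\ell(w)}\operatorname{grk}(X^w)H_w$. Thus $\operatorname{ch}$ is Abe's character map.*

*Proof.* It suffices to treat the $B_{\underline x}$, and the statement is clear for $R$. Assume it for $M=B_{\underline x}$, and consider $MB_s$. Let $y<ys$, and put
$$\beta=y(\alpha_s),\qquad N=\{(m_y,m_{ys}):m\in M\}.$$
For $w\in\{y,ys\}$, the $w$-component of $m\otimes f\in MB_s$ is identified with $w(f)(m_y,m_{ys})$. So both stalks of $MB_s$ are isomorphic to $N(1)$ as left modules.

We show that the kernel of the surjection $N\to M^y$ is $\beta M^{ys}$. It contains $\beta M^{ys}$, because $y(\delta)m-m\delta$ has components $(0,\beta m_{ys})$.

Conversely, suppose $m_y=0$. View a coordinate function on the graded free module $M^{ys}$ as a map $\lambda\colon M\to R_{ys}$. The projection $B_{\underline y}B_s\to R_{ys}$ from (3) is a frame of $R_{ys}$, and it factors through $R_yB_s$. So $\lambda$ lifts to $R_yB_s$ by Lemma 3. The image of $m$ there has components $(0,\lambda(m))$. The two components $(f\,y(g),f\,ys(g))$ of any $f\otimes g\in R_yB_s$ are congruent modulo $\beta$. Hence $\beta$ divides $\lambda(m)$ for every $\lambda$, and $m_{ys}\in\beta M^{ys}$.

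It follows that $N$ is graded free of graded rank $\operatorname{grk}M^y+v^{-2}\operatorname{grk}M^{ys}$. Put $p_w=v^{-\ell(w)}\operatorname{grk}M^w$. Passing from $M$ to $MB_s$ replaces $(p_y,p_{ys})$ by $(vp_y+p_{ys},\ p_y+v^{-1}p_{ys})$. By (1), this is right multiplication by $\underline H_s$. ∎

**Self-duality.** *Let $DX$ be the dual of $X$ as a right $R$-module, with the dual decomposition. Then $DB(w)\cong B(w)$.*

*Proof.* The extension $R^s\subset R$ is Frobenius, with trace $\partial$ and dual bases $(1,\delta)$ and $(-s\delta,1)$. Base change and composition preserve Frobenius extensions. So the commutative ring $B_{\underline x}(-l)$ is Frobenius over its rightmost factor $R$, with a trace $\tau$ of degree $-2l$.

The embedding (3) is multiplicative, so distinct components are orthogonal for the perfect pairing $\tau(ab)$. Hence $DB_{\underline x}\cong B_{\underline x}$. Therefore $DB(w)$ is an indecomposable summand of $B_{\underline w}$ with $w$ in its support, and so is isomorphic to $B(w)$. ∎
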